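\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Degrees and genera of curves on $K3$ surfaces]{Degrees and Genera of Smooth Curves on $K3$ Surfaces: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knutsen determined the triples $(n,d,g)$ for which some $K3$ surface of degree $2n$ in $\PP^{n+1}$ contains a smooth curve of degree $d$ and genus $g$. We give a short proof of his theorem, including its assertions on Picard groups and on quadrics. The main step shows in a few lines that if an ample class $H$ and an effective class $D$ form a basis of the Picard group, then $D$ is nef, or a $(-2)$-curve, or the sum of $H$ and a line. It applies to all genera at once, so Oguiso's theorem on rational curves, an ingredient of the original proof, is obtained as a special case.
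\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A $K3$ surface through a curve of prescribed degree and genus is the starting point of several constructions in dimension three. Examples are isolated curves in Calabi-Yau threefolds \cite{Kn2} and weak Fano threefolds of Picard number two \cite{ACM}. For these one needs to know which degrees and genera occur, and to control the Picard group of the surface.

After Gruson and Peskine \cite{GP} had found the degrees and genera of smooth space curves, Mori \cite{Mo} found those that occur on smooth quartics. Oguiso \cite[Thm.~3]{Og} treated rational curves on $K3$ surfaces of any degree. The complete answer is the following theorem of Knutsen, and our purpose is to give a simpler proof of it.

\begin{thm}[{\cite[Thm.~1.1]{Kn}}]\label{main}
Given integers $n\geq2$, $d>0$ and $g\geq0$, put
\[ \Delta=d^2-4n(g-1). \]
A smooth curve $C$ of degree $d$ and genus $g$ exists on some smooth $K3$ surface $X\subset\PP^{n+1}$ of degree $2n$ exactly in the following cases:
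\begin{itemize}
\item[(i)] $\Delta=0$, and $n=k^2m$ and $2n\mid kd$ for some positive integers $k,m$ with $(k,m)\neq(2,1)$;
\item[(ii)] $0<\Delta<4n$, and none of the following holds:
 \begin{itemize}
 \item[(a)] $d\equiv\pm1$ or $\pm2\pmod{2n}$,
 \item[(b)] $\Delta=1$ and $d\equiv n\pm1\pmod{2n}$,
 \item[(c)] $\Delta=n$ and $d\equiv n\pmod{2n}$,
 \item[(d)] $\Delta=1$ and one of $d\pm1$ divides $2n$;
 \end{itemize}
\item[(iii)] $\Delta=4n$ and $2n\nmid d$;
\item[(iv)] $\Delta>4n$ and $(d,g)\neq(2n+1,n+1)$.
\end{itemize}
Writing $H$ for the hyperplane class, one can arrange that $\Pic X=\ZZ\frac1kH=\ZZ\frac{2n}{kd}C$ in case {\rm(i)}, and that $\Pic X=\ZZ H\oplus\ZZ C$ in the other cases.

For $n\geq4$ one can also arrange that $X$ is cut out as a scheme by quadrics, unless
\begin{equation}\label{cubic}
\begin{aligned}
&\Delta=1\ \text{ and }\ 3d\equiv\pm3\pmod{2n},\quad\text{or}\\
&\Delta=9\ \text{ and }\ d\equiv\pm3\pmod{2n}.
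\end{aligned}
\end{equation}
This exception arises only in case {\rm(ii)}, and then every such $X$ is cut out by quadrics and cubics but not by quadrics alone.
\end{thm}

We keep the framework of \cite{Mo,Og,Kn}: realize the expected lattice as a Picard group, then apply Saint-Donat's general theorems on linear systems. The difficulty is to decide whether the class $C$ is nef or, for $g=0$, irreducible. In \cite{Kn} the case $g=0$ is quoted from \cite{Og}. For $g>0$ the class $C$ is reflected in a $(-2)$-curve $\Gamma$ and two discriminants are compared; a separate divisibility argument is needed when one of them vanishes \cite[Prop.~4.4]{Kn}. A related criterion is \cite[Prop.~2.1]{ACM}. For quartics and $C^2\geq0$, Araujo, Paiva and Zikas \cite[Lemma~1.9]{APZ} compare discriminants using the moving and fixed parts of $|C|$ and a vanishing theorem, and they too arrive at the exception ``hyperplane section plus line''.

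Lemma \ref{key} replaces all of this, Oguiso's theorem included. We write $\Gamma$ in the basis $H,C$ and intersect with $\Gamma$. The result expresses $2$ as a sum of two non-negative integers, and the answer can be read off. Knutsen uses the same equation for classes with $H.\Gamma=0$; the point here is that it also settles the main case $H.\Gamma>0$. The remaining exceptions come from completing a square (Lemma \ref{arith}; compare \cite[Lemma~2.2]{AM}), so that (ii), (iii) and (iv) are proved together. The easy case $\Delta=0$, and the classes which obstruct the excluded triples, are taken from \cite{Kn}. We do not discuss the singular models of \cite[Rem.~1.2]{Kn}.

Lemma \ref{key} also yields Knutsen's criterion for non-speciality \cite[Prop.~1.3]{Kn}.

\begin{prop}\label{special}
Let $X$ and $C$ be as in Theorem \ref{main}, with the Picard group given there. Let $C'\in|C|$, and let $l\geq1$ be an integer with $C\not\sim lH$. Then $h^1(\OO_{C'}(l))=0$ if and only if $d\leq2nl$ or $dl>nl^2+g$.
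\end{prop}

The case $C\sim lH$ has to be left out, because $\OO_C(l)$ is then the canonical bundle although $d=2nl$.

The ground field is $\mathbf C$.

\section{Preliminaries}\label{pre}

Curves are reduced and irreducible, and $K3$ surfaces are smooth and projective. A $K3$ surface of degree $2n$ in $\PP^{n+1}$ is understood to span $\PP^{n+1}$. It is then embedded by the complete system $|H|$, since $h^0(H)=n+2$.

A curve $\Gamma$ on a $K3$ surface has $\Gamma^2=2p_a(\Gamma)-2$. So it is either nef or a \emph{$(-2)$-curve}, that is, smooth and rational with $\Gamma^2=-2$. Riemann-Roch gives $h^0(D)+h^0(-D)\geq\frac12D^2+2$ for every class $D$. In particular
\begin{equation}\label{RR}
h^0(D)\geq\tfrac12D^2+2\quad\text{if $D.N>0$ for some nef class $N$.}
\end{equation}

Apart from the Hodge index theorem, we quote only the next two propositions. Both are standard, and both are also used in \cite{Kn}.

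\begin{prop}\label{exist}
Let $L$ be an even lattice of signature $(1,0)$ or $(1,1)$, and let $H\in L$ have $H^2>0$. There are a $K3$ surface $X$ and an isometry $L\cong\Pic X$ under which $H$ is nef.
\end{prop}

The surface is provided by \cite[Cor.~2.9(i)]{Mor}. One makes $H$ nef by a change of sign and reflections in $(-2)$-classes \cite[VIII, Prop.~3.9]{BPV}.

\begin{prop}[Saint-Donat]\label{SD}
Let $D$ be a nef class on a $K3$ surface $X$.
\begin{itemize}
\item[(a)] Suppose that $D^2>0$, or that $D^2=0$ and $D$ is primitive. If no curve $E$ has $E^2=0$ and $E.D=1$, then $|D|$ contains a smooth curve.
\item[(b)] Suppose that $D^2\geq4$. Then $D$ fails to be very ample if and only if some curve $E$ has $(E^2,E.D)=(-2,0)$, $(0,1)$ or $(0,2)$, or has $E^2=2$ and $D\sim2E$.
\item[(c)] Suppose that $D$ is very ample and $D^2\geq8$. Then the ideal of $X$ in the embedding by $|D|$ is generated by quadrics and cubics. Quadrics suffice if no curve $E$ has $E^2=0$ and $E.D=3$.
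\end{itemize}
\end{prop}

For (a) see \cite[2.6, 2.7 and 3.2]{SD} or \cite[Ch.~2, \S3]{Hu}. Part (b) is stated in this form in \cite[Thm.~5]{Mo}. Part (c) is \cite[Thm.~7.2]{SD}. That theorem has a second exception, $D\sim2B+\Gamma$ with $\Gamma$ a $(-2)$-curve, $B^2=2$ and $B.\Gamma=1$; but there $D.\Gamma=0$, so $D$ is not ample.

For the necessity of the conditions in Theorem \ref{main} we must exclude classes, and not only curves.

\begin{lemma}\label{obst}
Let $H$ be the hyperplane class of an embedded $K3$ surface $X$, and let $E\in\Pic X$.
\begin{itemize}
\item[(a)] If $E^2=-2$, then $E.H\neq0$.
\item[(b)] If $E^2=0$ and $0<E.H\leq3$, then $E.H=3$ and $X$ contains a plane cubic.
\item[(c)] If $E^2=0$ and $C\subset X$ is a smooth curve of genus $g\geq2$, then $E.C\neq1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) One of $\pm E$ is effective and nonzero.

(b) By \eqref{RR} the system $|E|$ is uncountable. There are only countably many $(-2)$-curves, each being alone in its class. So some member of $|E|$ has a component with $p_a\geq1$. A curve with $p_a\geq1$ and degree at most $3$ is a plane cubic.

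(c) Suppose that $E.C=1$. Since $C$ is nef and $(E-C).C=3-2g<0$, we have $h^0(E)\geq2$ and $h^0(E-C)=0$. Then $\OO_C(E)$ has degree $1$ and two independent sections, which forces $g=0$.
\end{proof}

Finally, for $X$ and $C$ as in Theorem \ref{main} we have $\Delta=(H.C)^2-H^2C^2$. By the Hodge index theorem $\Delta\geq0$, and $\Delta=0$ implies $2nC\sim dH$.

\section{The case $\Delta=0$}\label{zero}

\begin{proof}[Proof of Theorem \ref{main} for $\Delta=0$]
Given $X$ and $C$, write $H\sim kD$ with $k\geq1$ and $D$ primitive, and put $D^2=2m$. Then $n=k^2m$, and $2nC\sim kdD$ gives $2n\mid kd$. Suppose that $(k,m)=(2,1)$. By Lemma \ref{obst}(b) no class $E$ has $E^2=0$ and $E.D=1$. So $|D|$ contains a curve by Proposition \ref{SD}(a), and $H\sim2D$ is not very ample by Proposition \ref{SD}(b), a contradiction.

Conversely, let $k,m$ be as in (i). Take $X$ with $\Pic X=\ZZ D$, where $D$ is nef and $D^2=2m$, and put $H=kD$ and $C=\frac{kd}{2n}D$. Then $H^2=2n$, $H.C=d$ and $C^2=d^2/2n=2g-2$. Every curve on $X$ has positive square, and $H\sim2E$ with $E^2=2$ would give $(k,m)=(2,1)$. By Proposition \ref{SD}, $H$ is very ample, $|C|$ contains a smooth curve, and the ideal of $X$ is generated by quadrics if $n\geq4$.
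\end{proof}

\section{The case $\Delta>0$}\label{positive}

We begin with the main step.

\begin{lemma}\label{key}
Let $X$ be a $K3$ surface with $\Pic X=\ZZ H\oplus\ZZ D$, where $H$ is ample and $D$ is an effective divisor. If $D$ is not nef, there is a $(-2)$-curve $\Gamma$ such that either $D\sim\Gamma$, or $D\sim H+\Gamma$ and $H.\Gamma=1$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a curve with $D.\Gamma<0$. It is a $(-2)$-curve and a component of $D$, so $0<H.\Gamma\leq H.D$. Write $\Gamma\sim yD-xH$ with $x,y\in\ZZ$. Intersecting with $H$ and with $\Gamma$ gives
\begin{align}
xH^2&=y\,(H.D)-H.\Gamma,\label{deg}\\
2&=x\,(H.\Gamma)+y\,|D.\Gamma|.\label{two}
\end{align}
If $y\leq0$, then $x<0$ by \eqref{deg}, contradicting \eqref{two}. So $y\geq1$, and then $x\geq0$ by \eqref{deg}. If $x=0$, then \eqref{deg} gives $y=1$, so $D\sim\Gamma$. If $x>0$, then both summands in \eqref{two} equal $1$, so $x=y=H.\Gamma=1$.
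\end{proof}

Now fix $n,d,g$ as in Theorem \ref{main} with $\Delta>0$, and let $L=\ZZ H\oplus\ZZ C$ be the lattice with
\[ H^2=2n,\qquad H.C=d,\qquad C^2=2g-2. \]
It is even, of signature $(1,1)$. The next lemma translates the conditions of the theorem into properties of $L$.

\begin{lemma}\label{arith}
The lattice $L$ contains a class $E$ with
\begin{itemize}
\item[(A)] $E^2=-2$, $E.H=0$ if and only if {\rm(c)} holds, or $\Delta=4n$ and $2n\mid d$;
\item[(B)] $E^2=0$, $E.H=2$ if and only if $\Delta<4n$ and one of {\rm(a)}, {\rm(b)} holds;
\item[(C)] $E^2=0$, $E.C=1$ if and only if {\rm(d)} holds;
\item[(D)] $E^2=0$, $E.H=3$ if and only if \eqref{cubic} holds.
\end{itemize}
Here {\rm(a)--(d)} are the conditions in Theorem \ref{main}{\rm(ii)}.
\end{lemma}

\begin{proof}
For $E=xH+yC$ we have $E.H=2nx+dy$ and
\begin{equation}\label{square}
(E.H)^2-H^2E^2=y^2\Delta,\qquad (E.C)^2-C^2E^2=x^2\Delta.
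\end{equation}
Hence a class with $E^2=s$ and $E.H=e$ exists if and only if some integer $y$ satisfies
\[ y^2\Delta=e^2-2ns\quad\text{and}\quad yd\equiv e\pmod{2n}. \]

In (A) we have $-2=E^2=y\,(E.C)$, so $|y|$ is $1$ or $2$. The condition therefore says that $\Delta=4n$ and $2n\mid d$, or that $\Delta=n$ and $n\mid d$. The second alternative is (c), because $2n\mid d$ implies $4n\mid\Delta$.

In (B) and (D) we have $s=0$ and $e$ prime, so $|y|$ is $1$ or $e$. With congruences taken modulo $2n$, the condition says that
\[ \Delta=e^2\text{ and }d\equiv\pm e,\qquad\text{or}\qquad\Delta=1\text{ and }ed\equiv\pm e. \]
For $e=3$ this is \eqref{cubic}. For $e=2$ it means that (b) holds, or that $d\equiv\pm j$ and $\Delta=j^2$ for $j=1$ or $2$. Since $d\equiv\pm j$ implies $4n\mid\Delta-j^2$, the equality $\Delta=j^2$ may be replaced here by $\Delta<4n$.

By \eqref{square}, a class with $E^2=0$ has $E.C=\pm1$ if and only if $\Delta=1$ and $x=\pm1$. So a class as in (C) exists if and only if $\Delta=1$ and $(H-yC)^2=0$ for some integer $y$. For $\Delta=1$, \eqref{square} turns the last equation into $(2n-yd)^2=y^2$, that is, $2n=y(d\pm1)$.
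\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $\Delta>0$]
The pair $(d,g)=(2n+1,n+1)$ has $\Delta=4n+1$. So, by Lemma \ref{arith}, one of (ii)--(iv) holds if and only if
\begin{equation}\label{cond}
\text{$(d,g)\neq(2n+1,n+1)$ and $L$ has no class of type (A), (B) or (C).}
\end{equation}

\emph{Necessity.} Given $X$ and $C$, the classes $H$ and $C$ span a copy of $L$ in $\Pic X$. Lemma \ref{obst} excludes types (A) and (B), and also type (C) if $g\geq2$. If $g\leq1$, a class of type (C) would give $\Delta=1$, hence $d=g=1$, which is absurd. If $(d,g)=(2n+1,n+1)$, then $C-H$ has square $-2$ and degree $1$, so it is effective by \eqref{RR}. But $C.(C-H)=-1$, whereas $C$ is nef. Thus \eqref{cond} holds.

\emph{Existence.} Assume \eqref{cond}. By Proposition \ref{exist} there is an $X$ with $\Pic X=L$ and $H$ nef. No class has $E^2=0$ and $E.H=1$, since $2E$ would be of type (B). As $H$ is primitive, Proposition \ref{SD}(b) shows that it is very ample, so it embeds $X$ in $\PP^{n+1}$ with degree $2n$.

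The class $C$ is effective by \eqref{RR}. It is not the sum of $H$ and a line, since that would give $(d,g)=(2n+1,n+1)$. By Lemma \ref{key}, it is either the class of a smooth rational curve or nef. In the second case $|C|$ contains a smooth curve by Proposition \ref{SD}(a), because $C$ is primitive and there is no class of type (C). In both cases the curve has degree $d$ and, by adjunction, genus $g$.

\emph{Equations.} Let $n\geq4$. If \eqref{cubic} fails, the surface just constructed has no class of type (D), so its ideal is generated by quadrics by Proposition \ref{SD}(c). If \eqref{cubic} holds, then $\Delta\leq9<4n$, so we are in case (ii). For any pair $(X,C)$ with these invariants, $\Pic X\supseteq L$ contains a class of type (D), so $X$ contains a plane cubic by Lemma \ref{obst}(b). Every quadric through $X$ contains the plane of this cubic. Hence quadrics do not cut out $X$, while quadrics and cubics do by Proposition \ref{SD}(c).
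\end{proof}

\section{Proof of Proposition \ref{special}}

Put $D=C-lH$, a nonzero class. As in \cite[\S5]{Kn}, the restriction sequence of $C'$, Kodaira vanishing for $lH$ and Serre duality give $h^1(\OO_{C'}(l))=h^0(D)$.

If $D$ is effective, then $D.H>0$ and $D^2\geq-2$. This is clear in Picard rank one. In rank two it follows from Lemma \ref{key}, because $H,D$ is a basis of $\Pic X$. Conversely, the two inequalities make $D$ effective by \eqref{RR}. Since $D.H=d-2nl$ and $D^2=2(nl^2-dl+g)-2$, the proposition follows. \qed

\end{document}
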